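\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\def\si{\sigma}\def\la{\lambda}\def\La{\Lambda}\def\om{\omega}
\def\ga{\gamma}\def\eps{\epsilon}
\def\Z{\mathbb Z}\def\R{\mathbb R}
\def\nD{\nu^{D}}

\title{Rigidity of the interface in Fick's law with phase transitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the stationary interface of the boundary driven phase-field model is rigid exactly at the temperatures where the equilibrium Ising interface is rigid, which settles a conjecture of De Masi, Olla and Presutti. At low temperature (in $d=3$, below the two dimensional critical temperature) the state at the interface is a Dobrushin state or an explicit mixture of two of them. We also prove the conjectured hydrostatic limit for the Ginzburg-Landau model.
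\end{abstract}

\section{Introduction}
\label{sec.1}

When a diffusive system is kept between two reservoirs which favor different phases, its stationary state carries a current and contains an interface. Such states are rarely explicit. An exception was found by De Masi, Olla and Presutti, \cite{DOP}: in a Ginzburg-Landau model and in a phase-field model the stationary measure is Gibbsian, with a chemical potential which interpolates linearly between the reservoirs. For the phase-field model they proved a law of large numbers, with a profile that jumps across the plane where the chemical potential vanishes. In a box of side $N$ this locates the interface up to $o(N)$. They conjectured that the interface is rigid in $d\ge3$, and that the law of large numbers holds also for the Ginzburg-Landau model. We prove both statements.

Later work on this problem concerns the macroscopic scale or effective models. Aoun, Ott and Velenik, \cite{AOV}, proved exponential concentration of the profile for Ising systems in a slowly varying field at fixed magnetization. In $d=2$, fluctuations of order $N^{1/4}$ were obtained by De Masi, Merola and Olla, \cite{DMO}, in the SOS approximation, and in \cite{AOV} for a Gaussian model. Much more is known at equilibrium, where the interface is imposed by the boundary conditions. It is rigid in $d\ge3$ at low temperature, by Dobrushin, \cite{D}, and in fact below the critical temperature of dimension $d-1$, by van Beijeren, \cite{vB}. Jiang and Lang, \cite{JL}, have recently shown that in $d\ge4$ it is rigid at all subcritical temperatures.

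These results do not apply directly to the stationary state. There the boundary conditions are free, and the interface is held only by a field which is of order $1/N$ in its neighborhood. The effect of this field on a whole layer is at most of order $N^{d-2}$, no larger than that of the lateral boundary.

In Section \ref{sec.4} we show that this field is nevertheless enough: at every temperature, the stationary interface is rigid if and only if the equilibrium one is. In the rigid case local equilibrium holds as soon as the distance from the plane diverges, however slowly. This covers all $\beta>\beta_c$ in $d\ge4$, and all $\beta>\frac12\log(1+\sqrt2)$ in $d=3$. In Section \ref{sec.6} we find the limit state at the interface, in the same range of $\beta$ when $d=3$ and for large $\beta$ when $d\ge4$. It is a mixture of two neighboring Dobrushin states, with explicit weights which depend on the arithmetic of $N$. The Ginzburg-Landau model is treated in Section \ref{sec.7}.

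The proofs use no cluster expansion. They rest on two symmetries of a linear field: a translation changes it by a constant, and up to a constant it is odd with respect to every layer. The second one lets us fold the system, as in \cite{vB,MMS}, along two consecutive layers, and the two resulting inequalities determine the state.

\section{The stochastic phase-field model}
\label{sec.2}

Let $\La=[1,N]^d\cap\Z^d$, $d\ge2$. We write $x=(k,y)$ with $k=x\cdot e_1$ and $y\in\Z^{d-1}$, and call ``layer $k$'' the sites with given $k$. Each site carries a spin $\si_x=\pm1$ and a real variable $\phi_x$. The bulk dynamics conserves $\sum_x(\si_x+\phi_x)$, and the layers $1$ and $N$ are in contact with reservoirs at chemical potentials $\la_-$ and $\la_+$. We only need the stationary state, computed in \cite[Theorem 2.1 and Section 3]{DOP}. In it the $\phi_x$ are independent Gaussian variables, independent of the spins, and the spins have law
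\begin{equation}
\label{2.1}
\mu^{(N)}(\si)=\frac1{Z}\exp\Big\{\beta\sum_{\langle x,z\rangle\subset\La}\si_x\si_z+\beta\sum_{x\in\La}\la(x\cdot e_1)\si_x\Big\},
\qquad \la(k)=\la_-+\frac{\la_+-\la_-}{N+1}\,k ,
\end{equation}
the first sum being over nearest neighbor pairs. We fix $\la_-<0<\la_+$, call $z_N\in\R$ the zero of $\la(\cdot)$ and $k_N$ an integer closest to $z_N$. Then
\begin{equation}
\label{2.2}
\la(k_N+k)=\ga\,(k+u_N),\qquad \ga=\ga_N=\frac{\la_+-\la_-}{N+1},\qquad u_N=k_N-z_N\in[-\tfrac12,\tfrac12].
\end{equation}
A sequence $x_N\in\La$ is \emph{in the bulk} if, for some $\eps>0$, its $\ell^\infty$ distance from $\La^c$ is at least $\eps N$. We fix a bulk sequence $(k_N,y_N)$, with constant $\eps$, and denote by $\hat\mu^{(N)}$ the measure $\mu^{(N)}$ seen from that point.

Until Section \ref{sec.7} we take $\beta>\beta_c=\beta_c(d)$. For $h\ne0$, $\nu_h$ is the unique Ising DLR measure with field $h$. The plus and minus phases at $h=0$ are $\nu^\pm$, and their magnetizations are $\pm m_\beta$. We freely use the FKG and Griffiths inequalities, and the fact that two stochastically ordered measures with the same one point functions are equal, see \cite{FV}. We also use Bodineau's theorem, \cite{B}: every translation invariant DLR measure at $h=0$ is a mixture of $\nu^+$ and $\nu^-$.

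\section{Reflections and Dobrushin states}
\label{sec.3}

Consider an Ising ferromagnet on a finite graph with vertex set $V_+\cup V_0\cup V_-$. Let $x\mapsto\bar x$ be an involution which preserves the couplings, fixes the points of $V_0$ and exchanges $V_+$ with $V_-$. We suppose that all edges between $V_+$ and $V_-$ have the form $\{x,\bar x\}$. The field $h_x$ includes the boundary conditions. For $x\in V_+\cup V_0$ put
$$
s_x=\frac{\si_x+\si_{\bar x}}2,\qquad t_x=\frac{\si_x-\si_{\bar x}}2,\qquad a_x=h_x+h_{\bar x},\qquad b_x=h_x-h_{\bar x}.
$$
Infinite fields are understood as limits; $b_x=+\infty$ freezes $\si_x=1$, $\si_{\bar x}=-1$. We write $s_A=\prod_{x\in A}s_x$ and $t_B=\prod_{x\in B}t_x$ for finite multisets $A$ in $V_+\cup V_0$ and $B$ in $V_+$. The products $s_At_B$ are called monomials; they span the local functions. We write $\mu\succeq\mu'$ if, for all $A,B$ and all monomials $f$,
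\begin{equation}
\label{3.1}
\begin{split}
\mu(s_A)-\mu'(s_A)&\ge|\mu(s_Af)\mu'(f)-\mu(f)\mu'(s_Af)|,\\
\mu'(t_B)-\mu(t_B)&\ge|\mu(t_Bf)\mu'(f)-\mu(f)\mu'(t_Bf)|.
\end{split}
\end{equation}
This relation makes sense in infinite volume and passes to weak limits. The next lemma combines the inequalities of \cite{L74,vB,MMS}, proved as in \cite{EM}, with the argument by which Lebowitz, \cite{L77}, passes from low order correlations to all of them.

\begin{lem}
\label{lem3.1}
Let $\mu,\mu'$ be Gibbs measures as above, with the same couplings and with fields $(a,b)$, $(a',b')$.

(i) If $a\ge|a'|$ and $b'\ge|b|$, then $\mu\succeq\mu'$.

(ii) If $a,b\ge0$, then $\mu(s_A)\ge0$ and $\mu(s_As_{A'})\ge\mu(s_A)\mu(s_{A'})$, and the same holds for $t$.

(iii) Let $\mu\succeq\mu'$ be any two probability measures with the same one point functions. If $\mu'(s_A)>0$ and $\mu'(t_B)>0$ for all $A,B$, then $\mu=\mu'$.
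\end{lem}

\noindent{\bf Proof.} Under $\mu\times\mu'$ let $\xi^1=s+s'$, $\xi^2=s-s'$, $\xi^3=t'+t$, $\xi^4=t'-t$. Under the assumption of (i), the exponent of the joint Gibbs factor is a constant plus a polynomial in the $\xi^i_x$ with non negative coefficients. For the edges $\{x,\bar x\}$ this follows from $\si_x\si_{\bar x}+\si'_x\si'_{\bar x}=(\xi_x^1)^2+(\xi_x^2)^2-2$.

At each site consider the group generated by $(s,s')\to(-s,-s')$, by $(t,t')\to(-t,-t')$ and by the exchange of the two copies. These maps change the signs of $(\xi^1,\xi^2)$, $(\xi^3,\xi^4)$ and $(\xi^2,\xi^4)$ respectively. So the sum of $\prod_i(\xi^i)^{n_i}$ over an orbit vanishes unless the $n_i$ have the same parity. In that case each term is non negative, because $s^2+t^2=1$ gives $\xi^1\xi^2\xi^3\xi^4=(s^2-s'^2)^2$. Expanding the Gibbs factor we get
$$
(\mu\times\mu')(PF)\ge0
$$
if $P$ is a polynomial in the $\xi^i_x$ with non negative coefficients and $F\ge0$ is invariant under the group at each site. For (i) take $P=s_A-s'_A$ or $t'_B-t_B$, and $F=1\pm ff'$. For (ii) take $\mu'=\mu$, $F=1$ and $P=s_A+s'_A$ or $(s_A-s'_A)(s_{A'}-s'_{A'})$, and likewise for $t$.

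For (iii), let $w$ be one of the $s_A$ or $t_B$. By \eqref{3.1}, if $\mu(w)=\mu'(w)$ and $\mu(f)=\mu'(f)\ne0$, then $\mu(wf)=\mu'(wf)$. By induction the measures agree on all $s_A$ and all $t_B$, and then on $s_At_B$. \qed

\medskip
Let $\nD_V$ be the zero field Gibbs measure in $V\subset\Z^d$ with boundary conditions $+1$ on $\{k\ge0\}$ and $-1$ on $\{k<0\}$. Let $\Theta$ be the map $(\Theta\si)_{(k,y)}=-\si_{(-1-k,y)}$. The existence of the following limit, the Dobrushin state, is due to Messager and Miracle-Sol\'e, \cite{MMS}.

\begin{lem}
\label{lem3.2}
As $V\uparrow\Z^d$ through the finite sets symmetric about the plane $k=-\frac12$, $\nD_V$ converges to a DLR measure $\nD$. It is invariant under $\Theta$ and under translations parallel to the layers. Setting $m^D_k=\nD(\si_{(k,y)})$, one of the following holds.

\emph{Rough case:} $\nD=\frac12(\nu^++\nu^-)$.

\emph{Rigid case:} $m^D_k$ is strictly increasing and tends to $\pm m_\beta$ as $k\to\pm\infty$.
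\end{lem}

\noindent{\bf Proof.} Reflect about $k=-\frac12$. If $V\subset V'$ then $\nD_{V'}\succeq\nD_V$, by Lemma \ref{lem3.1} with $b'=+\infty$ outside $V$. Hence two limit points satisfy $\mu\succeq\mu'\succeq\mu$, and they agree on all $s_A$ and $t_B$. If $|A|$ is odd, $s_At_B$ has mean zero by the symmetry $\Theta$. If $|A|$ is even, then $\mu(s_A)\ge\nD_V(s_A)>0$ for a large box $V$. Indeed, given $t$, the non zero $s_x$ form a zero field ferromagnet, which is connected when $t\equiv0$. Thus $\mu(s_At_B)=\mu'(s_At_B)$ by \eqref{3.1}. This proves convergence and the invariances.

For finite $S\subset\Z^{d-1}$, the system in $\Z\times S$ is one dimensional and has a unique Gibbs measure. Therefore
\begin{equation}
\label{3.2}
\nD=\lim_{S\uparrow\Z^{d-1}}\ \lim_{n\to\infty}\nD_{[-n,n]\times S}.
\end{equation}
Call $\nu^{D,j}$ the translate of $\nD$ by $je_1$. Comparing boundary conditions in $\Z\times S$ gives $\nu^{D,1}\le\nD$ stochastically, so $m^D_k$ is non decreasing.

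Suppose that $m^D_k=m^D_{k-1}$ for some $k$. The mean of $\si_x$ is the mean of $\tanh(\beta\sum_{z\sim x}\si_z)$, which is strictly increasing in each neighbor. So if a monotone coupling of $\nD$ and $\nu^{D,1}$ agrees almost surely at $x$, it agrees at the neighbors of $x$. It follows that $\nD=\nu^{D,1}$. Then $\nD$ is translation invariant with zero magnetization, and we are in the rough case.

Otherwise $m^D_k$ is strictly increasing, and $m^D_0=-m^D_{-1}>0$. As $j\to-\infty$, $\nu^{D,j}$ increases to a translation invariant DLR measure $\alpha\nu^++(1-\alpha)\nu^-$. We must show that $\alpha=1$. Let $x,z$ be distant sites of layer $0$, and $V,V'$ symmetric boxes around them which are not adjacent. Then $\nD(t_xt_z)\le\nD_V(t_x)\nD_{V'}(t_z)$, so
$$
\limsup_{|x-z|\to\infty}\nD(t_xt_z)\le(m^D_0)^2 .
$$
Call $\bar\si_k$ the average of $\si_{(k,y)}$ over $y\in[-n,n]^{d-1}$. As $n\to\infty$, $\bar\si_0-\bar\si_{-1}\to2m_0^D$ in $\nD$ probability. Also $\bar\si_{-1}\ge-m_\beta-o(1)$ in probability, since $\nD\ge\nu^-$. Hence the decreasing event $\{\bar\si_0\le-m_\beta+m^D_0\}$ has vanishing $\nD$ probability. But $\nD\le\alpha\nu^++(1-\alpha)\nu^-$, so this probability is at least $1-\alpha-o(1)$. \qed

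\section{Rigidity of the interface}
\label{sec.4}

Since $\ga_N\to0$, every limit point of $\hat\mu^{(N)}$ is a DLR measure at zero field.

\begin{thm}
\label{thm4.1}
Let $d\ge2$ and $\beta>\beta_c$.

(a) In the rough case $\hat\mu^{(N)}\to\frac12(\nu^++\nu^-)$.

(b) In the rigid case no limit point $\mu$ of $\hat\mu^{(N)}$ is translation invariant, and for every $y$
\begin{equation}
\label{4.1}
\sum_{k\in\Z}\big|\mu(\si_{(k,y)})-m^D_k\big|\le4+\frac{16\,d}{\eps(\la_+-\la_-)} .
\end{equation}
Moreover, let $x_N$ be any bulk sequence with $x_N\cdot e_1-z_N\to\pm\infty$ and $\la(x_N\cdot e_1)\to h$. Then $\mu^{(N)}$ seen from $x_N$ converges to $\nu_h$ if $h\ne0$, and to $\nu^\pm$ if $h=0$.
\end{thm}

\noindent{\bf Proof.} Let $Q_R=[-R,R]^d$, where $R$ is the least even integer not smaller than $\eps N/2$. For $u\in\R$, call $q_N^\pm(u)$ the magnetization at the origin in $Q_R$, with $\pm$ boundary conditions and field $\ga(x\cdot e_1+u)$. These functions are non decreasing and $q_N^-\le q_N^+$.

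We first integrate over a constant field, in the spirit of \cite{LM}. Let $Z^\pm(u)$ be the partition functions in $Q=Q_{R/2}$ with the same field. For $x\in Q$ we have $Q\subset x+Q_R$, and the field seen from $x$ is the one with parameter $u+x\cdot e_1$. So, by FKG,
$$
\frac d{du}\log\frac{Z^+(u)}{Z^-(u)}\ge\beta\ga\sum_{x\in Q}(q_N^+-q_N^-)(u+x\cdot e_1).
$$
Since $|\log(Z^+/Z^-)|\le4\beta d(R+1)^{d-1}$, we get $\int_\R(q_N^+-q_N^-)\,du\le8d/(\ga(R+1))$. By Helly's theorem any subsequence has a further one along which $q_N^\pm\to q^\pm$ pointwise and $\hat\mu^{(N)}\to\mu$. By Fatou's lemma,
\begin{equation}
\label{4.2}
\int_\R(q^+-q^-)\,du\le K:=\frac{16\,d}{\eps(\la_+-\la_-)} .
\end{equation}
Conditioning outside $(k,y)+Q_R$ and using $|u_N|\le\frac12$, we have
\begin{equation}
\label{4.3}
q^-(k-\tfrac12)\le\mu(\si_{(k,y)})\le q^+(k+\tfrac12).
\end{equation}

The Dobrushin profile lies in the same intervals. To see this, let $\pi_V$ be $\nD_V$ with the additional field $\ga(x\cdot e_1+\frac12)$, which is odd about the plane $k=-\frac12$. Let $V_N\supset Q_{2R}$ be boxes symmetric about this plane, and let $V$ be a fixed symmetric box. For $x\in V$ with $x\cdot e_1=k\ge0$, the means of $\si_x$ and $t_x$ coincide. Lemma \ref{lem3.1} gives, for large $N$,
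$$
m^D_k\le\nD_{V_N}(\si_x)\le\pi_{V_N}(\si_x)\le\pi_V(\si_x).
$$
Letting $N\to\infty$ and then $V\uparrow\Z^d$, we find $\pi_{V_N}(\si_x)\to m^D_k$. By symmetry this holds also for $k<0$. Conditioning $\pi_{V_N}$ outside $x+Q_R$, we obtain
\begin{equation}
\label{4.4}
q^-(k-\tfrac12)\le q^-(k+\tfrac12)\le m^D_k\le q^+(k+\tfrac12).
\end{equation}
By monotonicity, by $|q^\pm|\le1$ and by \eqref{4.2},
\begin{equation}
\label{4.5}
\sum_k\big[q^+(k+\tfrac12)-q^-(k-\tfrac12)\big]\le\int_\R\big[q^+(u+2)-q^-(u)\big]du\le4+K .
\end{equation}
Now \eqref{4.1} follows from \eqref{4.3}--\eqref{4.5}.

In the rigid case \eqref{4.1} gives $\mu(\si_{(k,y)})\to\pm m_\beta$ as $k\to\pm\infty$, so $\mu$ is not translation invariant. Let $x_N$ be as in (b), with $\eps$ decreased if necessary. A limit point of the measure seen from $x_N$ is a DLR measure with field $h$, so it equals $\nu_h$ if $h\ne0$. If $h=0$ and $x_N\cdot e_1-z_N\to+\infty$, its one point functions are at least $q^-(u)$ for every $u$. By \eqref{4.4} and \eqref{4.5}, $q^-(+\infty)=m_\beta$, so the limit is $\nu^+$. The other sign is symmetric.

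In the rough case \eqref{4.4} gives $q^-\le0\le q^+$. Both functions are monotone and their difference is integrable, so both vanish. Consider the Gibbs measures in $Q_{3R/2}$ with $\pm$ boundary conditions and fields $\ga(x\cdot e_1\pm2)$. As in \eqref{4.3}, their limit points have zero one point functions. The measure $\mu$ and its translates by $e_1,\dots,e_d$ lie stochastically between these limits, so they all coincide. Thus $\mu$ is translation invariant with zero magnetization, which proves (a). \qed

\begin{cor}
\label{cor4.2}
The conclusions of Theorem \ref{thm4.1}(b) hold if $d=3$ and $\beta>\beta_c(2)=\frac12\log(1+\sqrt2)$, and if $d\ge4$ and $\beta>\beta_c(d)$.
\end{cor}

\noindent{\bf Proof.} Van Beijeren, \cite{vB}, proved that $\nD_{[-n,n]\times S}(\si_0)$ is at least the spontaneous magnetization in dimension $d-1$. By \eqref{3.2} we are in the rigid case whenever $\beta>\beta_c(d-1)$.

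Jiang and Lang, \cite{JL}, proved that for $d\ge4$ and $\beta>\beta_c(d)$ no limit point $\mu$ of the Gibbs measures in cubes with Dobrushin boundary conditions is translation invariant. This excludes the rough case, also when the cubes are $[-n,n]^d$, centered on a layer, whatever the boundary spins on that layer. Indeed, add the layer $n+1$ with spins frozen to $+1$ and reflect about $k=\frac12$. Then $a\ge0$, so $\mu\succeq\nu^{D,1}$. In the rough case this gives $\mu(s_A)\ge\nu^+(s_A)$ for even $|A|$. Expand $s_A$ in products $\si_X$ of spins and recall that $\mu(\si_X)\le\nu^+(\si_X)$ for every DLR measure. It follows that $\mu$ and $\nu^+$ have the same even correlations. Then the average of $\mu$ and its spin flip is $\frac12(\nu^++\nu^-)$, so $\mu$ is a mixture of $\nu^\pm$, a contradiction. \qed

\medskip
\noindent{\bf Remark.} The proof of Theorem \ref{thm4.1} uses only the conditional laws of $\mu^{(N)}$ in cubes contained in $\La$. The theorem therefore holds also with periodic lateral conditions, or with any spin configuration outside $\La$.

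\section{Boundary conditions}
\label{sec.5}

To reflect about different layers we remove the two ends of the box. Let $\Sigma=[1,N]^{d-1}-y_N$, and let $\rho_u$ be the Gibbs measure in the cylinder $\Z\times\Sigma$ with free lateral boundary and field $\ga(k+u)$. The system is one dimensional, so $\rho_u$ is unique. It is the limit of the measures in finite cylinders, and Lemma \ref{lem3.1} applies to it.

We need a mixing estimate in a positive field. For a constant field, exponential weak mixing is due to Ott, \cite{O}. We give a short proof which allows variable fields and free boundaries.

\begin{lem}
\label{lem5.1}
Consider an Ising system on a finite graph with vertex set $V$, degrees at most $2d$ and couplings in $[0,1]$. Let the field be at least $h>0$ outside $W\subset V$, and let $\langle\cdot\rangle^\pm$ be the expectation when the spins in $W$ are fixed to $\pm1$. There are $c,C>0$, depending only on $d,\beta,h$, such that
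$$
0\le\langle\si_x\rangle^+-\langle\si_x\rangle^-\le C|V|e^{-c\,{\rm dist}(x,W)} .
$$
\end{lem}

\noindent{\bf Proof.} In a ferromagnet with all fields at least $h$ the covariances satisfy
\begin{equation}
\label{5.1}
0\le\langle\si_x;\si_z\rangle\le(\cosh\beta h)^{-{\rm dist}(x,z)} .
\end{equation}
To see this, take two independent random currents with sources $\{x,z\}$ and $\emptyset$. By the switching lemma, see \cite{ABF}, the covariance is $\langle\si_x\si_z\rangle$ times the probability that their sum does not connect $x$ to the ghost site. On this event the first current contains a path from $x$ to $z$ avoiding the ghost, and the second vanishes on all the ghost edges along the path. Given the parities of the second current, each of these values vanishes with probability at most $1/\cosh\beta h$, independently. This gives \eqref{5.1}.

Take now the Edwards-Sokal coupling for $\langle\cdot\rangle^-$, see \cite{G}, and let $\mathcal C$ be the set of sites outside $W$ joined to $W$ by open edges. Flipping the spins of $W\cup\mathcal C$ we get
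$$
E\Big[\exp\Big\{2\beta\sum_{z\in\mathcal C}h_z\Big\}\Big]=\frac{Z^+}{Z^-}\le e^{4d\beta|W|},
$$
hence $E|\mathcal C|\le2d|W|/h$ by Jensen's inequality. Let $W_j$ be the set of sites at distance $j$ from $W$ in the graph of open edges. Condition on the edges which touch $W_0\cup\dots\cup W_{j-1}$. What remains is a system of the same kind, with $W_j$ in place of $W$. So $T_j=E\sum_{i>j}|W_i|$ satisfies
$$
T_j\le\frac{2d}h\,E|W_j|=\frac{2d}h\,(T_{j-1}-T_j),\qquad\text{whence}\qquad T_j\le|V|\Big(1+\frac h{2d}\Big)^{-j}.
$$
Let ${\rm dist}(x,W)\ge2n\ge2$. Except with probability $T_n$, $\mathcal C$ stays within distance $n$ of $W$. Given $\mathcal C$, the spins outside $W\cup\mathcal C$ have the Gibbs law with free boundary conditions. Turn these continuously into $+$ boundary conditions on $W\cup\mathcal C$. By \eqref{5.1} the mean of $\si_x$ grows by at most $2d\beta|V|(\cosh\beta h)^{1-n}$, and by FKG its final value is at least $\langle\si_x\rangle^+$. \qed

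\begin{prop}
\label{prop5.2}
For every local function $f$, $\hat\mu^{(N)}(f)-\rho_{u_N}(f)\to0$.
\end{prop}

\noindent{\bf Proof.} The last layer of $\hat\mu^{(N)}$ is $N-k_N$. Let $w=\lceil(N-k_N)/2\rceil$; for large $N$ the field beyond layer $w$ exceeds $\la_+/3$. Let $Z_n(\eta)$ be the partition function of the layers $w+1,\dots,n$, given the configuration $\eta$ in layer $w$. Switching on a coupling $J$ between the layers $n$ and $n+1$,
$$
\log\frac{Z_{n+1}(\eta)}{Z_n(\eta)}={\rm const}+\beta\int_0^1dJ\sum_{y\in\Sigma}\langle\si_{(n,y)}\si_{(n+1,y)}\rangle^\eta_J ,
$$
where the constant does not depend on $\eta$. The functions $\si_x+\si_z\pm\si_x\si_z$ are increasing. So, by FKG and Lemma \ref{lem5.1}, the oscillation in $\eta$ of the right hand side is at most $CnN^{2d}e^{-c(n-w)}$. The sum of these bounds over $n\ge N-k_N$ is exponentially small in $N$. Hence adding all the layers on the right changes the law of the layers $k\le w$ by a density which tends uniformly to $1$. The same argument applies on the left. \qed

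\section{The state at the interface}
\label{sec.6}

\begin{thm}
\label{thm6.1}
Let $d=3$ and $\beta>\beta_c(2)$, or $d\ge4$ and $\beta$ large enough (depending only on $d$). Then, for every local function $f$,
\begin{equation}
\label{6.1}
\lim_{N\to\infty}\Big|\hat\mu^{(N)}(f)-p_N\,\nD(f)-(1-p_N)\,\nu^{D,1}(f)\Big|=0,
\end{equation}
where
\begin{equation}
\label{6.2}
p_N=\frac12\Big[1+\tanh\big(\beta m_\beta\,\la(k_N)N^{d-1}\big)\Big].
\end{equation}
\end{thm}

\noindent{\bf Proof.} By Proposition \ref{prop5.2} we may replace $\hat\mu^{(N)}$ by $\rho_{u_N}$. We take $\beta>\beta_c(d-1)$ also when $d\ge4$, so that we are in the rigid case. From now on $s$, $t$ and $\succeq$ refer to the reflection about layer $0$. For $u\ge0$ the measure $\rho_u$ has $a=2\ga u\ge0$ and $b=2\ga k\ge0$.

We will find in layer $0$ a closed surface on which all spins are equal, and compare the system inside it with a Dobrushin state. Its size is of order $L$, and $o_L(1)$ denotes a quantity whose absolute value vanishes when we take $\limsup_{N\to\infty}$ and then $L\to\infty$. For small $\delta\in(0,\eps)$, $\Sigma_\delta$ is the set of sites of $\Sigma$ at distance at least $\delta N$ from $\Sigma^c$. We put $\Delta_L(y)=y+[-L,L]^{d-1}$.

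\medskip
\noindent\emph{Step 1. Bonds in layer $0$.} Let $u\ge0$. Introduce Edwards-Sokal variables $\om$ on the edges of layer $0$ only, with $p=1-e^{-2\beta}$. Given the values of $\om$ on any set of edges, the spins form a system of the kind considered in Lemma \ref{lem3.1}, with the open edges contracted and the closed ones deleted.

Given all the other edges, $e=\{x,z\}$ is open with probability $p\kappa/(p\kappa+1-p)$, where $\kappa$ is the probability that $\si_x=\si_z$ when $e$ is closed. If $x$ and $z$ are connected without $e$ then $\kappa=1$, and in any case $\kappa\ge\frac12$ by Lemma \ref{lem3.1}(ii). The free FK-Ising measure $\varphi$ on $\Sigma$ has the same conditional probabilities, with $\kappa=1$ if $x$ and $z$ are connected and $\kappa=\frac12$ otherwise. By Holley's criterion, \cite[Chapter 2]{G}, the law of $\om$ dominates $\varphi$.

\medskip
\noindent\emph{Step 2. Fences.} A set $S$ with $\Delta_L(y)\subset S\subset\Delta_{3L}(y)$ is \emph{fenced} if its outer boundary $\partial S$ lies in one cluster of the open edges which have no endpoint in $S$. We construct random sets $S_y$, fenced or empty, with two properties. First, for $S\ne\emptyset$ the event $\{S_y=S\}$ depends only on the edges with no endpoint in $S$. Second, uniformly in $u\ge0$ and $y,y'\in\Sigma_\delta$,
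\begin{equation}
\label{6.3}
\rho_u(S_y=\emptyset)=o_L(1),\qquad\rho_u\big(\Delta_L(y)\not\leftrightarrow\Delta_L(y')\big)=o_L(1).
\end{equation}

If $d=3$, consider the outermost open circuit in $\Delta_{3L}(y)\setminus\Delta_L(y)$ around $\Delta_L(y)$. Let $S_y$ be the set of sites strictly inside it, and $S_y=\emptyset$ if there is no such circuit. Call \emph{obstacle} a connected set of dual edges which cross closed edges.

If $d\ge4$, call a site $v$ bad if some edge in $v+[-1,1]^{d-1}$ is closed, and call obstacle a $*$-connected set of bad sites. Let $U$ be the complement of $\Delta_{3L}(y)$ together with the bad sites joined to it by nearest neighbor paths of bad sites. If $U$ meets $\Delta_{2L}(y)$, put $S_y=\emptyset$. Otherwise let $G$ be the component of $y$ in $U^c$. Both $G$ and $G^c$ are connected, so the inner boundary $I$ of $G$ is $*$-connected, \cite[Lemma 2.1]{DP}. No site of $I$ is bad, so $I+[-1,1]^{d-1}$ is connected by its own open edges. Hence
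$$
S_y=G\setminus\big(I+[-1,1]^{d-1}\big)
$$
is fenced. The event that $G$ takes a given value depends only on the cubes $v+[-1,1]^{d-1}$ with $v\in G^c\cup I$, and none of them meets $S_y$. So the first property holds in both cases.

The events in \eqref{6.3} are decreasing, so we may estimate them under $\varphi$. The $\varphi$ probability that an obstacle of diameter at least $r$, $r\le\delta N/4$, passes next to a given site of $\Sigma_{\delta/2}$ is at most $Ce^{-cr}$. For $d=3$ this follows from duality and from the exponential decay, above the critical temperature, of the magnetization at the center of a box with $+$ boundary conditions, \cite{ABF,DT}. For $d\ge4$ it is the Peierls bound, because $\varphi$ dominates independent bond percolation with parameter $\tanh\beta$; this is where $\beta$ must be large.

If $S_y=\emptyset$, an obstacle of diameter at least $L-1$ meets $\Delta_{3L}(y)$, which gives the first bound. If $\Delta_L(y)\not\leftrightarrow\Delta_L(y')$, an obstacle separates the two cubes in $\Sigma$ (for $d\ge4$ use again \cite[Lemma 2.1]{DP}). It crosses a fixed shortest path from $y$ to $y'$ at some distance $r\ge L$ from the nearer end, and its diameter is at least $c\min(r,\delta N)$. Summing over $r$ gives the second bound.

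We call $\chi_y$ the common value of the spins on $\{0\}\times\partial S_y$, and put $\chi_y=0$ if $S_y=\emptyset$. If $|y|_\infty>4L$ and $S_0,S_y\ne\emptyset$, an open path from $\Delta_L(0)$ to $\Delta_L(y)$ meets both $\partial S_0$ and $\partial S_y$. So, uniformly in $y\in\Sigma_\delta$ with $|y|_\infty>4L$,
\begin{equation}
\label{6.4}
\rho_u\big(S_0,S_y\ne\emptyset\text{ and }\partial S_0\leftrightarrow\partial S_y\big)=1-o_L(1).
\end{equation}

\medskip
\noindent\emph{Step 3. Inside a fence.} Condition on $S_y=S\ne\emptyset$, on the edges with no endpoint in $S$, and on $\chi_y=1$. The law $\tilde\mu$ of the spins has $a\ge0$, with $a=+\infty$ on $\{0\}\times\partial S$, and the couplings which touch $\Z\times S$ are unchanged. Fix $n$ and define $\tilde\mu'$ by two changes: set $a'=0$ outside the cluster of $\{0\}\times\partial S$, and set $b'=+\infty$ at all sites with $k\ge1$ outside $[1,n]\times S$. By Lemma \ref{lem3.1}(i), $\tilde\mu\succeq\tilde\mu'$.

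In $[-n,n]\times S$ the measure $\tilde\mu'$ is $\nD_{[-n,n]\times S}$ with the additional field $\ga k$. For given $L$ there are finitely many sets $S-y$, and all contain $\Delta_L(0)$. By \eqref{3.2}, $\tilde\mu'$ seen from $(0,y)$ tends to $\nD$, uniformly in $S$, when $N\to\infty$, then $n\to\infty$, then $L\to\infty$. For fixed $\mu'$ the inequalities \eqref{3.1} are preserved by averaging over $\mu$. Hence, for given $A,B,f$ and uniformly in $u\ge0$ and $y\in\Sigma_\delta$,
\begin{equation}
\label{6.5}
\rho_u(\,\cdot\mid\chi_y=1)\text{ seen from }(0,y)\text{ and }\nD\text{ satisfy \eqref{3.1} up to }o_L(1).
\end{equation}

\medskip
\noindent\emph{Step 4. Two reflections.} We show that, for any sequence $u=u(N)$,
\begin{equation}
\label{6.6}
\rho_u\to\nD\qquad\text{if }\ 0<u\le\tfrac12\ \text{ and }\ \ga uN^{d-1}\to\infty .
\end{equation}
Let $\mathcal K$ be the open cluster of $\partial S_0$. By \eqref{6.4} and Markov's inequality, with probability $1-o_L(1)$ it meets $\Delta_{3L+1}(y)$ for at least half of the sites $y\in\Sigma_\delta$. Then $|\mathcal K|\ge c_LN^{d-1}$. Given $\om$, if the field on $\mathcal K$ is removed, the spin of $\mathcal K$ has non negative mean by Lemma \ref{lem3.1}(ii). With the field, it therefore equals $-1$ with probability at most $e^{-2\beta\ga u|\mathcal K|}$. So $\rho_u(\chi_0=1)=1-o_L(1)$, and by \eqref{6.5} every limit point $\mu$ of $\rho_u$ satisfies $\mu\succeq\nD$.

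This argument applies also to $\rho_{1-u}$, which is the image of $\rho_u$ under $\Theta$. Hence also $\mu\circ\Theta\succeq\nD$. Fix $y$ and put $\zeta_k=\mu(\si_{(k,y)})-m^D_k$. Applied to a single $s_x$, the two relations say that
$$
\zeta_k+\zeta_{-k}\ge0,\qquad\zeta_{-1+k}+\zeta_{-1-k}\le0,\qquad k\in\Z .
$$
Therefore $\zeta_{k-1}\le-\zeta_{-k-1}\le\zeta_{k+1}$ for all $k$. Since $\mu$ is a zero field DLR measure, $|\mu(\si_x)|\le m_\beta$. By Lemma \ref{lem3.2} it follows that $\limsup_{k\to+\infty}\zeta_k\le0\le\liminf_{k\to-\infty}\zeta_k$. Hence $\zeta\equiv0$: the measures $\mu$ and $\nD$ have the same one point functions.

By Lemma \ref{lem3.2}, $2\nD(s_{(k,y)})=m^D_k-m^D_{k-1}>0$ for $k\ge0$, and $2\nD(t_{(k,y)})=m^D_k+m^D_{k-1}>0$ for $k\ge1$. By \eqref{3.2} and Lemma \ref{lem3.1}(ii), all $\nD(s_A)$ and $\nD(t_B)$ are positive. Lemma \ref{lem3.1}(iii) gives $\mu=\nD$, which proves \eqref{6.6}.

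\medskip
\noindent\emph{Step 5. The total magnetization.} Let
$$
M=N^{1-d}\lim_{n\to\infty}\sum_{|k|\le n}\sum_{y\in\Sigma}\si_{(k,y)} .
$$
Given all the other spins, $\si_{(k,y)}$ differs from the sign of $k+u$ with probability at most $e^{4d\beta-2\beta\ga|k+u|}$. So $M$ is well defined and has all exponential moments, and the density of $\rho_u$ with respect to $\rho_0$ is proportional to $e^{\beta\ga uN^{d-1}M}$. The measure $\rho_0$ is invariant under $s\to-s$, which changes the sign of $M$. We claim that
\begin{equation}
\label{6.7}
\limsup_{N\to\infty}\ \log\rho_0(e^{vM})\le m_\beta|v|\quad(v\in\R),\qquad\qquad\liminf_{N\to\infty}\rho_0(|M|)\ge m_\beta .
\end{equation}

Let $F_N(u)=\rho_u(M)$. The map $\Theta$ preserves $\rho_{1/2}$ and sends $M$ to $2-M$, so $F_N(\frac12)=1$. Moreover
$$
F_N'(u)=\beta\ga N^{1-d}\sum_{x,z}\rho_u(\si_x;\si_z),
$$
and all terms are non negative. Keep those with $|x-z|\le\ell$, and read the sum over the layer $k$ of $x$ as an integral over $h$, with $k=\lfloor h/\ga\rfloor$. If $h\ne0$ and $y$ is far from $\Sigma^c$, the measure seen from $(k,y)$ tends to $\nu_h$. By Fatou's lemma, letting $\ell\to\infty$ afterwards,
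$$
\liminf_{N\to\infty}F_N'(u)\ge\int_{h\ne0}\beta\sum_z\nu_h(\si_0;\si_z)\,dh=\int_{h\ne0}\frac d{dh}\nu_h(\si_0)\,dh=2(1-m_\beta);
$$
the formula for the derivative is justified by \eqref{5.1}. Integrating over $[u,\frac12]$, we get $\limsup_NF_N(u)\le m_\beta+2u$ for every fixed $u\in(0,\frac12)$. The derivative in $v$ of $\log\rho_0(e^{vM})$ is $F_N(v/(\beta\ga N^{d-1}))$. Since $F_N$ is increasing and $\ga N^{d-1}\to\infty$, the first claim follows.

For the second claim we use $\rho_0(|M|)\ge\rho_0(\chi_0M)$. Given $\om$, each $\chi_0s_x$ has non negative mean, by Lemma \ref{lem3.1}(ii). So we may keep in $M$ only the terms with $|k|\le n$, $y\in\Sigma_\delta$ and $|y|_\infty>4L$. For such $x=(k,y)$, by \eqref{6.4}, by the symmetry $s\to-s$ and by \eqref{6.5},
$$
\rho_0(\chi_0s_x)=\rho_0(s_x\mid\chi_y=1)+o_L(1)\ge\nD(s_x)+o_L(1).
$$
Since $\sum_{|k|\le n}m^D_k=m^D_n$, this gives $\liminf_N\rho_0(|M|)\ge(1-2\delta)^{d-1}m^D_n$. Let $\delta\to0$ and $n\to\infty$.

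\medskip
\noindent\emph{Step 6. Conclusion.} By the first bound in \eqref{6.7}, the variables $e^{vM}$ are uniformly integrable and every limit law of $M$ under $\rho_0$ is supported in $[-m_\beta,m_\beta]$. By the second, $|M|\to m_\beta$ in probability. Put $v=\beta\ga uN^{d-1}$. Uniformly for bounded $v$, we then have in total variation
\begin{equation}
\label{6.8}
\rho_u=\frac{e^{vm_\beta}\rho_0(\,\cdot\mid M>0)+e^{-vm_\beta}\rho_0(\,\cdot\mid M<0)}{2\cosh(vm_\beta)}+o(1).
\end{equation}
By a diagonal argument \eqref{6.8} still holds if $v\to+\infty$ slowly enough. Comparing with \eqref{6.6}, we find $\rho_0(\,\cdot\mid M>0)\to\nD$. The map $s\to-s$ exchanges $\rho_u$ with $\rho_{-u}$ and $\nD$ with $\nu^{D,1}$, so $\rho_0(\,\cdot\mid M<0)\to\nu^{D,1}$.

For $u=u_N$ we have $v=\beta\la(k_N)N^{d-1}$. Every subsequence has a further one along which $v$ is bounded, or tends to $+\infty$, or tends to $-\infty$. In these three cases \eqref{6.1} follows from \eqref{6.8}, from \eqref{6.6}, and from its image under $s\to-s$. \qed

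\medskip
\noindent{\bf Remarks.}
\begin{itemize}
\item In the case $\la_-=-\la_+$ discussed in \cite{DOP}, the limit depends on the parity of $N$. For even $N$ it is the Dobrushin state with interface between the two central layers. For odd $N$ it is $\frac12(\nD+\nu^{D,1})$.

\item In general $|u_N|$ is the distance of $(N+1)|\la_-|/(\la_+-\la_-)$ from the integers. It stays away from $0$ along one subsequence, and by Dirichlet's theorem it is at most $1/N$ along another. So in $d=3$, for any reservoirs, the limit points include both a single Dobrushin state and a proper mixture.

\item At rigid temperatures outside the range of Theorem \ref{thm6.1}, Theorem \ref{thm4.1} gives rigidity but we do not identify the limit state.
\end{itemize}

\section{The Ginzburg-Landau case}
\label{sec.7}

Now $\phi_x\in\R$, $x\in\La$, and $d\ge1$, $\beta>0$ are arbitrary. By \cite[Theorem 2.1]{DOP} the stationary measure $\mu^{(N)}$ is proportional to $e^{-\beta H(\phi)}d\phi$, where
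\begin{equation}
\label{7.1}
H(\phi)=\sum_x\big[(\phi_x^2-1)^2-\la_x\phi_x\big]+\sum_{\langle x,z\rangle\subset\La}J_{xz}(\phi_x-\phi_z)^2,
\end{equation}
with $J_{xz}=1$ and $\la_x=\la(x\cdot e_1)$. Let $P(h)=\lim_N(\beta N^d)^{-1}\log Z$ be the pressure for $\la_x\equiv h$. For $g$ continuous on $[0,1]^d$ put
$$
X(g)=N^{-d}\sum_{x\in\La}g(x/N)\phi_x,\qquad h(r)=\la_-+(\la_+-\la_-)\,r\cdot e_1 .
$$
The obstacle met in \cite{DOP} is that, for unbounded spins, the estimates are not uniform in the boundary conditions. We avoid conditioning and use the classical block argument for the pressure, see \cite{AOV} and the references there, together with a moment bound.

\begin{thm}
\label{thm7.1}
$P$ is analytic on $\R\setminus\{0\}$. For every continuous $g$ and every $\delta>0$ there is $c>0$ such that, for large $N$,
$$
\mu^{(N)}\Big[\Big|X(g)-\int_{[0,1]^d}g(r)P'(h(r))\,dr\Big|>\delta\Big]\le e^{-cN^d}.
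$$
\end{thm}

\noindent{\bf Proof.} Allow in \eqref{7.1} any $J_{xz}\in[0,1]$ and any $|\la_x|\le\bar\la$. Integration by parts gives
$$
\frac1\beta=E\Big[4\phi_x^4-4\phi_x^2-\la_x\phi_x+2\sum_{z\sim x}J_{xz}\phi_x(\phi_x-\phi_z)\Big].
$$
Choose $x$ where $w=E[\phi_x^2]$ is maximal. By the Schwarz inequality the last sum has non negative mean, so $4w^2\le\beta^{-1}+4w+\bar\la\sqrt w$. Thus all second moments are bounded by a constant which depends only on $\beta$ and $\bar\la$. Consequently the derivatives of $\log Z$ with respect to each $J_{xz}$ and each $\la_x$ are uniformly bounded.

Cut $\La$ into cubes of side $\ell$, and isolate the remaining sites, by switching off couplings. This changes $N^{-d}\log Z$ by $O(1/\ell+\ell/N)$. It follows that the limit $P(h)$ exists, uniformly on bounded sets. If $\la_x=f(x/N)+o(1)$ with $f$ continuous, we may also make $\la_x$ constant in each cube, at a cost $o(1)$. Hence
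\begin{equation}
\label{7.2}
\lim_{N\to\infty}\frac1{\beta N^d}\log\mu^{(N)}\big(e^{\beta\theta N^dX(g)}\big)=\int_{[0,1]^d}\big[P(h(r)+\theta g(r))-P(h(r))\big]dr .
\end{equation}
Simon and Griffiths, \cite{SG}, proved the Lee-Yang theorem for ferromagnetic pair interactions with single site weights $e^{-c_1\phi^4+c_2\phi^2}$, $c_1>0$: the partition function does not vanish for ${\rm Re}\,h\ne0$. By the theorems of Vitali and Hurwitz, $P$ is then analytic for $h\ne0$. Since $P$ is locally Lipschitz and $h(r)\ne0$ almost everywhere, the right hand side of \eqref{7.2} is differentiable at $\theta=0$, with derivative $\int gP'(h)\,dr$. The exponential Chebyshev inequality, with small $\theta$ of either sign, concludes the proof. \qed

\medskip
When the model has a phase transition, that is $P'(0^+)>0$, the stationary profile $P'(h(r))$ jumps from $-P'(0^+)$ to $P'(0^+)$ across the plane $h(r)=0$, as conjectured in \cite{DOP}.

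\end{document}
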